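# Detector-by-detector scaling of the *BayesWave* signal-to-glitch Bayes factor in networks of unequal sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** *BayesWave* ranks gravitational-wave burst candidates by the signal-to-glitch Bayes factor, $\mathcal B_{\mathcal S,\mathcal G}$. The accepted scaling for $\mathcal I$ detectors and $N$ wavelets is $\ln\mathcal B_{\mathcal S,\mathcal G}\propto\mathcal IN\ln\mathrm{SNR}_{\rm net}$. It is a Laplace estimate, which assumes equal signal-to-noise ratios (SNRs), orthogonal wavelets and flat priors, and it leaves the extrinsic Occam factor undetermined. This paper proves a scaling law without these assumptions, for the pipeline's amplitude priors and with the number of wavelets marginalised. Its error is bounded uniformly over all wavelet amplitudes and detector sensitivities. For wavelets of comparable strength and detector SNRs $\rho_1\ge\rho_2\ge\dots\ge1$, it reads

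$$\ln\mathcal B_{\mathcal S,\mathcal G}=-2N\ln\rho_1+(6N-3)\ln\rho_2+(6N-1)\ln\rho_3+6N\sum_{i\ge4}\ln\rho_i+O(1).$$

The loudest detector therefore enters with a negative sign. For a fixed network at high SNR, the remainder is also found exactly. This gives an explicit extrinsic Occam factor and the limiting dependence of $\ln\mathcal B_{\mathcal S,\mathcal G}$ on the noise. Finally, a detector with no sensitivity is shown to raise the mean of $\ln\mathcal B_{\mathcal S,\mathcal G}$ in Gaussian noise, although it supplies no information. All results are analytic.

## I. Introduction

Searches for unmodelled gravitational-wave (GW) bursts have no templates with which to reject instrumental transients, or glitches. They rely instead on agreement between detectors. One Bayesian measure of agreement is the ratio of the evidences for a coherent and an incoherent description of the data [1]. *BayesWave* [2, 3] builds both descriptions from a variable number of sine-Gaussian wavelets. The ratio, $\mathcal B_{\mathcal S,\mathcal G}$, is its detection statistic.

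Littenberg et al. [4] estimated this statistic analytically for two similar detectors. Lee, Millhouse and Melatos [5] extended the estimate to $\mathcal I$ detectors, and found that $\ln\mathcal B_{\mathcal S,\mathcal G}$ grows in proportion to $\mathcal I$. To our knowledge theirs remains the most general analytic result, and it is the one quoted in their later study of real detector noise [6]. However, real networks are unequal, and the estimate does not say how much a less sensitive detector contributes. The Laplace approximation behind it also fails when parameters are degenerate, or when a wavelet is too quiet to be measured in some detector.

In this paper we replace the estimate by two proven statements. The first, Equation (16), gives $\ln\mathcal B_{\mathcal S,\mathcal G}$ up to a bounded error for arbitrary amplitudes and sensitivities. The second, Equation (17), gives it up to a vanishing error for a fixed network at high SNR.

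Section II reviews earlier results. Section III describes the *BayesWave* models, and Section IV specifies the signals and networks. We derive the scaling law in Section V, examine its consequences in Section VI, and conclude in Section VII. The supporting proofs are in Appendices A–D.

## II. Bayes factors in expanded detector networks

### A. Analytic estimates

With $\rho_{\rm net}$ denoting the network SNR, the result of Ref. [5] is

$$\ln\mathcal B_{\mathcal S,\mathcal G}\simeq(\mathcal I-1)\Big[\frac{5N}{2}+N\ln V_\lambda-\sum_{n}\ln\bar Q_n+5N\ln\frac{\rho_{\rm net}}{\sqrt N}\Big]-\frac52\mathcal IN\ln\mathcal I+2+\ln\frac{\sqrt{\det C_\Omega}}{V_\Omega}.\tag{1}$$

Here $V_\lambda$ is the prior volume of one wavelet, $Q_n$ is a quality factor, and $\bar Q_n=(2\pi)^{5/2}\sqrt2\,Q_n/\pi$. The last term is the extrinsic Occam factor. No expression for it is obtained in Ref. [5], where it is fitted as a constant.

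For two detectors, Ref. [4] found numerically that the extrinsic posterior volume falls as a power of the SNR. The exponent rises from about 1 at low SNR to about 2.5 at an SNR near 100. The appendix of Ref. [4] also includes the amplitude priors in a Laplace estimate for two aligned, collocated detectors, and points out that they alter the SNR scaling.

### B. Empirical findings

Pannarale, Macas and Sutton [7] applied the formula of Ref. [4] to three detectors. They found that it works best with the lowest of the three SNRs. Reference [6] found that adding Virgo at its O3a sensitivity raises $\ln\mathcal B_{\mathcal S,\mathcal G}$ without improving detection efficiency. It also reported two injections with $\ln\mathcal B_{\mathcal S,\mathcal G}<0$, and attributed them to unequal signal power in the two LIGO detectors. These findings suggest that the division of SNR among the detectors matters, which Equation (1) cannot express.

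## III. *BayesWave* overview

### A. Wavelet frames

Detector $i$ has stationary Gaussian noise $n_i$, independent of the other detectors, with known power spectral density $S_i(f)=\sigma_i^2\bar S_i(f)$. The spectral shape $\bar S_i$ is fixed, continuous and positive on the analysis band $[f_-,f_+]$. The noise level $\sigma_i>0$ is arbitrary. We write

$$(g|h)_i=4\,\mathrm{Re}\int_{f_-}^{f_+}\frac{g\,h^*}{S_i}\,df,\qquad\|g\|_i^2=(g|g)_i.\tag{2}$$

Inner products and squared norms without a subscript are summed over the network.

A wavelet has a complex amplitude $z$ and a shape $\theta=(t_0,f_0,Q)$, comprising its central time, central frequency and quality factor. In the frequency domain it is $z\Psi_\theta$, with

$$\Psi_\theta(f)=e^{-af^2+bf},\qquad a=\frac{Q^2}{4f_0^2},\qquad b=2af_0-2\pi it_0.\tag{3}$$

The map $\theta\mapsto(a,b)$ is smooth, with a smooth inverse. We omit the Gaussian centred on $-f_0$, as does the Fisher matrix used in Refs. [4, 5]. Equation (3) is part of the definition of the model studied here.

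The glitch model $\mathcal G$ places an independent sum of wavelets $g_i$ in each detector. The signal model $\mathcal S$ has a single sum, which is elliptically polarised. Its extrinsic parameters $\Omega$ are the sky direction $\mathbf k$, the polarisation angle $\psi$ and the ellipticity $\epsilon$.

Let $\mathbf F_i(\mathbf k)=(F_i^+,F_i^\times)$ be the antenna patterns at $\psi=0$. Let $\mathbf e$ be the vector $(1,i\epsilon)$ rotated through $2\psi$. Detector $i$ then has the complex response $\mathbf F_i\cdot\mathbf e$, where dot products involve no complex conjugation. Hence

$$g_1=\sum_{m=1}^Mz_m\Psi_{\theta_m},\qquad g_i=\gamma_i\,e^{-2\pi if\Delta_i}g_1,\qquad\gamma_i=\frac{\mathbf F_i\cdot\mathbf e}{\mathbf F_1\cdot\mathbf e},\qquad\Delta_i=-\mathbf k\cdot\mathbf r_i,\tag{4}$$

where $\mathbf r_i$ is the baseline from detector 1 to detector $i$ in light-seconds.

### B. Priors

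We follow Ref. [3]. The priors on $\mathbf k$, $\psi\in[0,\pi]$ and $\epsilon\in[-1,1]$ are uniform. Given $\Omega$, the wavelets are independent. Each has a uniform phase and a shape that is uniform in a compact box $\Theta$ with $f_0,Q>0$. Signal wavelets are timed at a reference detector. We put $V_\lambda=2\pi\,\mathrm{vol}(\Theta)$.

The amplitude prior is specified through the wavelet's SNR $\rho$:

$$p_{\mathcal G}(\rho)=\frac{\rho}{2\rho_*^2(1+\rho/2\rho_*)^3},\qquad p_{\mathcal S}(\rho)=\frac{3\rho}{4\rho_*^2(1+\rho/4\rho_*)^5},\tag{5}$$

with $\rho_*=5$ by default. We take $\rho$ to be the single-detector norm for a glitch wavelet and the network norm for a signal wavelet. Both priors satisfy

$$p(\rho)/\rho\asymp(1+\rho)^{-2-\alpha},\qquad\alpha_{\mathcal G}=1,\quad\alpha_{\mathcal S}=3,\tag{6}$$

where $\asymp$ means that the ratio of the two sides lies between positive constants.

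The number of wavelets $M\le M_{\max}$ has the prior $P_{\mathcal S}(M)$ in the signal model. In the glitch model it has the prior $P_{\mathcal G}(M)$, independently in each detector.

### C. Model selection

Let the data be $s=h+n$, and let $u=g-h$ be the error of a trial waveform $g$. The log likelihood equals $(n|u)-\|u\|^2/2$, plus a term that does not depend on $g$. That term cancels between the models, so

$$\mathcal B_{\mathcal S,\mathcal G}=\frac{Z_{\mathcal S}}{\prod_iZ_i},\qquad Z=\mathbb E_{\rm prior}\exp\Big[(n|u)-\tfrac12\|u\|^2\Big].\tag{7}$$

Here $Z_i$ refers to the glitch model in detector $i$. Every prior average includes the sum over $M$.

## IV. Signals and networks

We consider $\mathcal I\ge2$ detectors and a signal of the form (4), with extrinsic parameters $\Omega^0$ and

$$h_1=\sum_{n=1}^Nz_n^0\Psi_{\theta_n^0}\neq0.$$

We require $P_{\mathcal S}(N)>0$ and $P_{\mathcal G}(N)>0$. The shapes $\theta_n^0$ are distinct, and lie in the interior of $\Theta$ as timed at every detector. The wavelets may overlap, and their amplitudes are arbitrary.

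Let $\rho_{i,n}$ be the SNR of wavelet $n$ in detector $i$, and let $\rho_{{\rm net},n}^2=\sum_i\rho_{i,n}^2$. The total SNR in detector $i$ is $\rho_i=\|h_i\|_i$. We abbreviate $\hat x=\max(1,x)$.

The geometry is assumed to be generic. For an ordered pair of detectors, define

$$J_{ij}=F_i^+F_j^\times-F_i^\times F_j^+,\qquad\mathbf y_{ij}=\mathbf F_j-(\gamma_j^0/\gamma_i^0)\mathbf F_i.$$

We require the following for all pairs and triples.

* **(G1)** No detector has zero response to the source, $J_{ij}(\mathbf k^0)\ne0$, and $\mathbf k^0$ is not parallel to a baseline.
* **(G2)** $\mathbf y_{ij}\cdot\mathbf y_{ij}\neq0$ on the ring of directions that give the pair the same delay as $\mathbf k^0$.
* **(G3)** Any three sites span a plane that is not parallel to $\mathbf k^0$. Also $J_{ij}\ne0$ at the mirror image of $\mathbf k^0$ in that plane.

Appendix C shows that these conditions hold for almost every $\Omega^0$, provided that the sites are distinct, no three are collinear, and no pair is exactly aligned ($J_{ij}\equiv0$).

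Below, $c$ and $C$ denote positive constants whose values may change from line to line. They may depend on the priors, the spectral shapes, the geometry, $\Omega^0$ and the $\theta_n^0$. They never depend on the amplitudes $z_n^0$ or the noise levels $\sigma_i$.

## V. Analytic Bayes factor scaling

### A. Occam penalty

When the posterior is not Gaussian, the Occam penalty is best measured by the prior probability of fitting the signal. This viewpoint is standard in singular learning theory [8]. Let $\mu(r)$ be the prior probability that $\|u\|\le r$.

Appendix A shows that the noise obeys

$$|(n|u)|\le X\|u\|\tag{8}$$

for all trial waveforms simultaneously. The random variable $X$ does not depend on the amplitudes or noise levels, and $\Pr(X>x)\le Ce^{-cx^2}$. Keeping only $\|u\|\le1$ in Equation (7) gives a lower bound on $Z$. The inequality $Xr-r^2/2\le X^2-r^2/4$ gives an upper bound. Together they read

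$$e^{-X-1/2}\mu(1)\le Z\le e^{X^2}\sum_{j\ge0}e^{-j^2/4}\mu(j+1).\tag{9}$$

Suppose that we can find $v$, and a fixed exponent $\kappa$, such that

$$\mu(1)\ge cv,\qquad\mu(r)\le Cr^\kappa v\quad\text{for all }r\ge1.\tag{10}$$

Then Equation (9) gives $|\ln Z-\ln v|\le C(1+X^2)$, and $v$ is the Occam penalty.

For the glitch model, Appendix B proves Equation (10) with

$$v_i=\prod_{n=1}^N\hat\rho_{i,n}^{\,-(5+\alpha_{\mathcal G})}.\tag{11}$$

The exponent has a simple origin. Three shape parameters must be matched to within $1/\rho$. The complex amplitude must also fall in a unit disc, where the prior density is of order $\rho^{-2-\alpha}$. Most of the proof goes into showing that no other arrangement does better, including arrangements in which large wavelets nearly cancel.

### B. Extrinsic parameters

The distribution of the trial waveform depends on $\Omega$ only through the delays $\Delta_i$ and ratios $\gamma_i$. We therefore need the prior density of these quantities. Analogous densities are obtained by simulation in compact binary searches [9]. For the *BayesWave* prior they can be written explicitly.

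Fix $\mathbf k$ with $J_{12}\neq0$, and put $\mathbf y=\mathbf F_2-\gamma_2\mathbf F_1$. Equation (4) says that $\mathbf y\cdot\mathbf e=0$. The polarisation state $\zeta=e^\times/e^+$ therefore equals $-y^+/y^\times$, and $|d\zeta/d\gamma_2|=|J_{12}|/|y^\times|^2$. The uniform measure on the Poincaré sphere, $d^2\zeta/[\pi(1+|\zeta|^2)^2]$, becomes $J_{12}^2\,d^2\gamma_2/(\pi|\mathbf y|^4)$.

The actual prior is uniform in longitude on this sphere, and the height on the sphere is $2\epsilon/(1+\epsilon^2)$. Its density relative to the uniform measure is thus

$$\frac{(1+\epsilon^2)^2}{2(1-\epsilon^2)}=\frac1{\ell(1+\ell)},\qquad\ell=\frac{1-\epsilon^2}{1+\epsilon^2}=\frac{|\mathbf e\cdot\mathbf e|}{|\mathbf e|^2}=\frac{|\mathbf y\cdot\mathbf y|}{|\mathbf y|^2}.$$

Multiplying the two factors gives the density of $\gamma_2$ at a given sky location:

$$q(\gamma_2|\mathbf k)=\frac{J_{12}^2}{\pi\,|\mathbf y\cdot\mathbf y|\,\big(|\mathbf y|^2+|\mathbf y\cdot\mathbf y|\big)}.\tag{12}$$

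Two detectors measure only the $d=3$ real parameters $\xi=(\Delta_2,\gamma_2)$. The azimuth $\varphi$ around the baseline is unmeasured, a degeneracy exploited by the sky-ring proposal of Ref. [3]. The delay is uniformly distributed, so the density of $\xi$ is

$$w(\xi)=\frac1{2|\mathbf r_2|}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,q\big(\gamma_2|\mathbf k(\Delta_2,\varphi)\big)\qquad(\mathcal I=2).\tag{13}$$

With three or more detectors, the $d=4$ parameters $\xi=(\Delta_2,\Delta_3,\gamma_2)$ are local coordinates for the direction and polarisation state near $\Omega^0$. Their density there is

$$w(\xi)=\frac{q(\gamma_2|\mathbf k)}{4\pi\,|\mathbf k\cdot(\mathbf r_2\times\mathbf r_3)|}\qquad(\mathcal I\ge3).\tag{14}$$

By (G1)–(G3), $w$ is continuous and positive near the true value $\xi^0$.

### C. Dependence of the Bayes factor on each detector

Label the detectors so that $\rho_1\ge\rho_2\ge\dots$, and set $\hat\rho_3=1$ if $\mathcal I=2$. The loudest detector fixes the wavelets. The second fixes one delay and one complex ratio to within $1/\rho_2$. The third fixes the position on the ring to within $1/\rho_3$. Appendix C makes this count rigorous, and proves Equation (10) for the signal model with

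$$v_{\mathcal S}=\hat\rho_2^{\,-3}\,\hat\rho_3^{\,-1}\prod_{n=1}^N\hat\rho_{{\rm net},n}^{\,-(5+\alpha_{\mathcal S})}.\tag{15}$$

Equations (7), (9), (11) and (15) give our first main result. *Under the conditions of Section IV, for all amplitudes and all noise levels,*

$$\boxed{\ln\mathcal B_{\mathcal S,\mathcal G}=\sum_{n=1}^N\Big[6\sum_{i=1}^{\mathcal I}\ln\hat\rho_{i,n}-8\ln\hat\rho_{{\rm net},n}\Big]-3\ln\hat\rho_2-\ln\hat\rho_3+\mathcal E,\qquad|\mathcal E|\le C(1+X^2).}\tag{16}$$

In particular, every moment of $\mathcal E$ is bounded uniformly. For other priors of the form (6) with $\alpha>0$, the coefficients 6 and 8 become $5+\alpha_{\mathcal G}$ and $5+\alpha_{\mathcal S}$.

Equation (16) does not assume that the models use equal numbers of wavelets. A wavelet drops out of the sum for any detector in which it is quiet. The threshold of unity in $\hat\rho$ may be replaced by any fixed value, such as $\rho_*$, with a change in $C$.

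The true waveform need not be exactly a sum of wavelets. Suppose that it contains an additional component of any form, with network SNR $\rho_{\rm res}$. We may treat this component as part of $n$, and Equation (8) then holds with $X+\rho_{\rm res}$ in place of $X$. Equation (16) remains valid with $|\mathcal E|\le C(1+X^2+\rho_{\rm res}^2)$.

### D. The remainder at high SNR

Now fix the network and the noise realisation, and set $\rho_{\rm res}=0$. Take all $z_n^0\neq0$ and scale them by a common factor, so that $\rho_{\rm net}\to\infty$. No ordering of the detectors is needed here, and we let detector 1 be the reference.

For $\mathcal I\ge3$, the mirror direction has one polarisation state that reproduces $\xi^0$. We assume that this state does not also reproduce all the other $\Delta_i^0$ and $\gamma_i^0$. If it does, it adds a second term of the same form to $Z_{\mathcal S}$.

Let $\Gamma_i$ be the Fisher matrix of $h_i$ in the $5N$ parameters $(\theta_n,\ln|z_n|,\arg z_n)$. Let $\Gamma_{\mathcal S}$ be the network Fisher matrix in these parameters together with $\xi$. Both include the overlaps between wavelets. Appendix D proves our second main result. *For almost every noise realisation,*

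$$\boxed{\ln\mathcal B_{\mathcal S,\mathcal G}=\ln\frac{O_{\mathcal S}}{\prod_iO_i}-\frac{\chi^2_\nu}{2}+\ln\frac{R_{\mathcal S}}{\prod_iR_i}+o(1),\qquad\nu=5N(\mathcal I-1)-d,}\tag{17}$$

*where*

$$O_i=\frac{(2\pi)^{5N/2}}{\sqrt{\det\Gamma_i}}\prod_n\frac{\rho_{i,n}\,p_{\mathcal G}(\rho_{i,n})}{V_\lambda},\qquad O_{\mathcal S}=\frac{(2\pi)^{(5N+d)/2}\,w(\xi^0)}{\sqrt{\det\Gamma_{\mathcal S}}}\prod_n\frac{\rho_{{\rm net},n}\,p_{\mathcal S}(\rho_{{\rm net},n})}{V_\lambda}.\tag{18}$$

The other two terms depend on the noise but not on the SNR. To define them, let $\Pi$ be the orthogonal projection onto the span of a model's parameter derivatives at $h$, and let $\Pi^\perp=1-\Pi$. The variable $\chi^2_\nu=\|(\Pi_{\mathcal G}-\Pi_{\mathcal S})n\|^2$ is chi-squared distributed with $\nu$ degrees of freedom. The factors $R$ describe surplus wavelets that fit the noise:

$$R=\sum_{M\ge N}P(M)\frac{M!}{(M-N)!}\;\mathbb E_{\tilde g}\exp\Big[(n|\Pi^\perp\tilde g)-\tfrac12\|\Pi^\perp\tilde g\|^2\Big].\tag{19}$$

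Here $\tilde g$ is a sum of $M-N$ wavelets drawn from the model's prior, with $\xi=\xi^0$ in the signal model. Each $R$ is at least $N!\,P(N)$, and its noise average is $\sum_{M\ge N}P(M)M!/(M-N)!$. If the number of wavelets is fixed at $N$, then $R=N!$.

To compare Equation (17) with Equation (1), we evaluate the determinants under the approximations used in Refs. [4, 5]. The wavelets are taken to be orthogonal and contained in the band, and each $S_i$ is taken to be flat across each wavelet. These approximations are needed only for Equations (20)–(22). A single wavelet then has $\det\Gamma=\pi^2\rho^{10}/(2Q^2)$ [4].

A change $\delta\xi$ multiplies $h_i$ by $1+x_i(f)$, where $x_i=\delta\ln\gamma_i-2\pi if\,\delta\Delta_i$. The best compensating change in wavelet $n$ subtracts the weighted mean $\bar x_n=\sum_i\rho_{i,n}^2x_i/\rho_{{\rm net},n}^2$. The Schur complement $K$ of the wavelet block of $\Gamma_{\mathcal S}$ is therefore given by

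$$\delta\xi^{T}K\,\delta\xi=\sum_{n,i}\rho_{i,n}^2\,\big\langle|x_i-\bar x_n|^2\big\rangle_n.\tag{20}$$

The average is over a Gaussian in $f$, centred on the wavelet's frequency $f_n$, with standard deviation $f_n/Q_n$. It follows that

$$\ln\frac{O_{\mathcal S}}{\prod_iO_i}\simeq\sum_n\Big[(\mathcal I-1)\ln\frac{V_\lambda}{\bar Q_n}+\sum_i\ln\frac{\rho_{i,n}^4}{p_{\mathcal G}(\rho_{i,n})}-\ln\frac{\rho_{{\rm net},n}^4}{p_{\mathcal S}(\rho_{{\rm net},n})}\Big]+\ln O_\Omega,\tag{21}$$

where $O_\Omega=(2\pi)^{d/2}w(\xi^0)/\sqrt{\det K}$. This is the extrinsic Occam factor left open in Refs. [4, 5].

For two detectors, put $\varrho_n=\rho_{1,n}\rho_{2,n}/\rho_{{\rm net},n}$ and $\varrho^2=\sum_n\varrho_n^2$. Equation (20) reduces to $\sum_n\varrho_n^2\langle|x_2|^2\rangle_n$. Its determinant is $\varrho^6(2\pi\sigma_f)^2/|\gamma_2^0|^4$, so

$$O_\Omega=\frac{\sqrt{2\pi}\,|\gamma_2^0|^2\,w(\xi^0)}{\sigma_f\,\varrho^3},\qquad\sigma_f^2=\sum_n\frac{\varrho_n^2}{\varrho^2}\Big[(f_n-\bar f)^2+\frac{f_n^2}{Q_n^2}\Big],\tag{22}$$

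with $\bar f=\sum_n\varrho_n^2f_n/\varrho^2$. The quantity $\sigma_f$ is an effective bandwidth of the kind that governs triangulation [10].

## VI. Results

### A. Number of detectors

For a fixed network and waveform shape, Equation (16) becomes

$$\ln\mathcal B_{\mathcal S,\mathcal G}=\big[(6\mathcal I-8)N-d\big]\ln\rho_{\rm net}+O(1).\tag{23}$$

This proves the linear growth with $\mathcal I$ proposed in Ref. [5], and corrects its coefficient. Table I compares the two.

| $\mathcal I$ | Equation (1), extrinsic term held constant | Equation (23) |
|---|---|---|
| 2 | $5N$ | $4N-3$ |
| 3 | $10N$ | $10N-4$ |
| 4 | $15N$ | $16N-4$ |

*Table I. Coefficient of $\ln\rho_{\rm net}$ in $\ln\mathcal B_{\mathcal S,\mathcal G}$ at high SNR.*

The relative correction is largest for the simplest bursts. For one wavelet in two detectors, $\mathcal B_{\mathcal S,\mathcal G}$ grows as $\rho_{\rm net}$, where Equation (1) gives $\rho_{\rm net}^5$. A third detector raises the exponent from 1 to 6.

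The wavelet terms of Equation (1) are recovered from Equation (21) by taking equal SNRs and treating $\rho\,p(\rho)$ as constant. The noise term differs, however. The mean of $-\chi_\nu^2/2$ is $-5N(\mathcal I-1)/2+d/2$, whereas Equation (1) contains $+5N(\mathcal I-1)/2+2$. The negative sign arises because the glitch model has more parameters with which to fit noise.

Equation (21) also suggests why the coefficient 5 describes the injections of Ref. [5] reasonably well. The logarithmic slope of $\rho^4/p(\rho)$ is $3+3\rho/(\rho+2\rho_*)$ for glitches and $3+5\rho/(\rho+4\rho_*)$ for signals. With $\rho_*=5$, these slopes pass through 5 at $\rho=20$ and $\rho=40/3$ respectively. They approach 6 and 8 only for $\rho\gg20$.

### B. Unequal sensitivities

Suppose that the wavelets have comparable strengths, so that $\rho_{i,n}\asymp\rho_i$. Equation (16) then separates into one term per detector:

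$$\ln\mathcal B_{\mathcal S,\mathcal G}=-2N\ln\hat\rho_1+(6N-3)\ln\hat\rho_2+(6N-1)\ln\hat\rho_3+6N\sum_{i\ge4}\ln\hat\rho_i+O(1).\tag{24}$$

There are three consequences.

1. An added detector, quieter than the others, contributes in proportion to the logarithm of its own SNR. If that SNR is bounded, so is the contribution, however loud the event is elsewhere.
2. Improving only the best detector eventually lowers the Bayes factor. For two detectors with $\rho_2=\rho_1^\beta$ and $\rho_1\to\infty$, a true signal is classified correctly if $\beta>2N/(6N-3)$. It is classified as a glitch if $\beta$ is below this value. The threshold is $2/3$ for one wavelet, and decreases towards $1/3$ with $N$.
3. No function of $\mathcal I$, $N$ and $\rho_{\rm net}$ alone gives even the sign of $\ln\mathcal B_{\mathcal S,\mathcal G}$ for all networks. Equal detectors give Equation (23), while a network with only one loud detector gives $-2N\ln\rho_{\rm net}$.

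For general priors, the coefficient of $\ln\hat\rho_1$ is $(\alpha_{\mathcal G}-\alpha_{\mathcal S})N$. Its negative sign therefore comes entirely from the heavier tail of the glitch prior.

The importance of the quieter detectors agrees qualitatively with the findings in Section II B. We do not claim quantitative agreement. Those studies are at moderate SNR, and part of their imbalance comes from antenna patterns rather than noise levels.

### C. A detector with no sensitivity

The contribution of a very weak detector can be found exactly. Add a detector $j=\mathcal I+1$, and let $\sigma_j\to\infty$ with its whitened noise, and any whitened glitch, held fixed.

Describe each signal wavelet by its shape, phase and network SNR, whose priors do not involve $\sigma_j$. For almost every prior draw, the whitened waveform in detector $j$ tends to zero. The waveforms in the other detectors tend to those of the original network. By Equation (8), the likelihood ratio against noise is bounded uniformly over the draws. Dominated convergence then gives

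$$\ln\mathcal B_{\mathcal S,\mathcal G}^{(\mathcal I+1)}\longrightarrow\ln\mathcal B_{\mathcal S,\mathcal G}^{(\mathcal I)}-Y,\tag{25}$$

where $Y$ is the log glitch-to-noise Bayes factor of detector $j$ alone.

In Gaussian noise, $e^Y$ is a non-constant likelihood ratio with mean one. Jensen's inequality gives $\mathbb E[-Y]>0$, so the useless detector raises the mean detection statistic. The shift is independent of the candidate, and applies equally to signals and to background triggers in the original detectors. A rise in $\ln\mathcal B_{\mathcal S,\mathcal G}$ with $\mathcal I$ therefore does not by itself imply a rise in significance. Reference [6] reached this conclusion empirically, for a detector of finite sensitivity.

## VII. Conclusion

We have derived the dependence of the *BayesWave* detection statistic on the SNR of every wavelet in every detector. Equation (16) holds with a uniformly bounded error, allows overlapping wavelets, and includes the marginalisation over their number. Equation (17) supplies the remainder at high SNR. The extrinsic Occam factor scales as $\hat\rho_2^{\,-3}\hat\rho_3^{\,-1}$. Its limiting exponent for two detectors is therefore 3, consistent with the rising values measured in Ref. [4].

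The results have several limitations. They concern the elliptically polarised model, with known noise spectra and the wavelets of Equation (3). The constant in Equation (16) is not explicit. It is also not uniform in the number or shapes of the wavelets, or near degenerate geometries. It may be large for nearly aligned pairs such as Hanford and Livingston.

We have not compared the formulae with runs of the pipeline. Binary black hole reconstructions typically have SNRs of 5–10 per wavelet [7], where the accuracy of Equation (17) is unknown. A direct test would inject loud sine-Gaussians and vary the noise level of one detector at a time, since Equation (24) predicts each slope without free parameters.

## Appendix A: Sums of wavelets

Let $\|\cdot\|_0$ be the unweighted $L^2$ norm on the band, so that $\|g\|_i\asymp\|g\|_0/\sigma_i$. All shapes lie in a compact set $\Theta'$, obtained by enlarging $\Theta$ to allow for time delays. In this appendix, a *sum* is a complex linear combination of at most $L=M_{\max}+N$ wavelets with shapes in $\Theta'$.

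**1. Annihilating operators.** We use a differential version of the annihilation idea in Prony's method. Put $\mathsf D_\theta=d/df+2af-b$. For a polynomial $P$,

$$\mathsf D_\theta(P\Psi_{\theta'})=\Big\{\frac{dP}{df}+\big[2(a-a')f-(b-b')\big]P\Big\}\Psi_{\theta'}.$$

If $\theta'=\theta$, the operator differentiates $P$. If $\theta'\ne\theta$, it sends a nonzero $P$ to a nonzero polynomial, and raises the degree by at most one. Define

$$\mathsf L=\mathsf D_{\theta_L}^{2^{L-1}}\cdots\mathsf D_{\theta_2}^{2}\,\mathsf D_{\theta_1}.$$

The first $k-1$ factors turn $\Psi_{\theta_k}$ into $P\Psi_{\theta_k}$ with $\deg P<2^{k-1}$, and the next factor removes it. Thus $\mathsf L$ annihilates every sum with shapes $\theta_1,\dots,\theta_L$, repeated or not. It annihilates no wavelet of any other shape.

The same operators show that a relation $\sum_nP_n\Psi_{\theta_n}=0$ with distinct shapes forces every polynomial $P_n$ to vanish. To see this, apply high powers of $\mathsf D_{\theta_m}$ for all $m\ne n$.

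**2. Smoothness.** Every sum $g$ satisfies

$$\sup_f\big(|g|+|dg/df|\big)\le C\|g\|_0.\tag{A1}$$

Indeed, $\mathsf Lg=0$ is a linear differential equation of fixed order, with leading coefficient one. Its solutions depend continuously in $C^1$ on the shapes and the initial data. For initial data of unit length, the solution is nonzero. The ratio of the two norms in Equation (A1) is then a continuous function on a compact set, so it is bounded.

**3. Separation.** For each $\delta>0$ there is a $c_\delta>0$ such that

$$\|\Psi_\theta-g\|_0\ge c_\delta\tag{A2}$$

whenever $\theta\in\Theta'$ and all the shapes in the sum $g$ are at least $\delta$ from $\theta$.

Suppose not, and take a sequence with $\|\Psi_\theta-g\|_0\to0$ along which all the shapes converge. Integrate $\mathsf Lg=0$ against a smooth test function supported inside the band, and move the derivatives onto the test function. In the limit we obtain $\mathsf L\Psi_\theta=0$. This contradicts step 1, because the limiting $\theta$ differs from every limiting $\theta_k$.

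**4. Local identifiability.** There is a $\delta>0$ such that

$$\Big\|\sum_n\big(z_n\Psi_{\theta_n}-z_n'\Psi_{\theta_n'}\big)\Big\|_0\ge c\sum_n\big(|z_n-z_n'|+|z_n'|\,|\theta_n-\theta_n'|\big)\tag{A3}$$

for all amplitudes, and all $\theta_n,\theta_n'$ within $\delta$ of $\theta_n^0$. Inequalities of this type are familiar from finite mixture models [11].

To prove it, write the $n$th term as $(z_n-z_n')\Psi_{\theta_n}+z_n'(\Psi_{\theta_n}-\Psi_{\theta_n'})$. This equals

$$\big\{z_n-z_n'+z_n'\big[(b_n-b_n')f-(a_n-a_n')f^2\big]\big\}\Psi_{\theta_n^0},$$

up to an error of norm at most $C\delta(|z_n-z_n'|+|z_n'||\theta_n-\theta_n'|)$. By step 1, the $3N$ functions $f^k\Psi_{\theta_n^0}$ with $k=0,1,2$ are linearly independent. The displayed terms therefore obey Equation (A3), and a small $\delta$ absorbs the error. We fix such a $\delta$, smaller than a quarter of the least distance between the $\theta_n^0$.

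**5. Noise.** We can write $(n_i|u)_i=\sigma_i^{-1}\mathrm{Re}\int u^*dW_i$. The real and imaginary parts of $W_i$ are independent Brownian motions with variance rate $4/\bar S_i(f)$. Integration by parts and Equation (A1) give

$$|(n_i|u)_i|\le C\sigma_i^{-1}\sup|W_i|\,\sup\big(|u|+|du/df|\big)\le C\sup|W_i|\;\|u\|_i\tag{A4}$$

for every sum $u$. Equation (8) follows from the Cauchy–Schwarz inequality, with $X^2=C\sum_i\sup|W_i|^2$. The reflection principle gives the Gaussian tail of $X$.

## Appendix B: Prior mass in one detector

Choose units in which the detector has $\sigma=1$. Write its signal as $h=\sum_nz_n^0\Psi_{\theta_n^0}$, and put $A_n=|z_n^0|$. Then $A_n$ is comparable to the SNR of wavelet $n$.

**1. Upper bound.** Let $g$ consist of $M\le M_{\max}$ independent wavelets. Suppose that each has a density in $(z,\theta)$ of at most $C|z|^{-2-\alpha}$. We show that, for $r\ge1$,

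$$\Pr\big(\|g-h\|_0\le r\big)\le Cr^{(5+\alpha)N}\prod_n\hat A_n^{-(5+\alpha)}.\tag{B1}$$

Suppose that $\|g-h\|_0\le r$. Let $g_n$ be the part of $g$ whose shapes lie within $\delta$ of $\theta_n^0$. Then $h-g+g_n$ is $z_n^0\Psi_{\theta_n^0}$ plus a sum whose shapes are at least $\delta$ away. Equation (A2) gives

$$c_\delta A_n\le r+\|g_n\|_0.$$

Call $n$ *loud* if $A_n\ge\Lambda r$, where $\Lambda=\max(1,2/c_\delta)$. For loud $n$ we have $\|g_n\|_0\ge c_\delta A_n/2$. Some wavelet in $g_n$ therefore has $|z|\ge c_1A_n$, for a fixed $c_1\in(0,1)$. Call such a wavelet a *carrier* of $n$. Different $n$ have different carriers, since the $\delta$-balls are disjoint.

There are at most $M_{\max}^N$ ways to assign one carrier to each loud $n$. Fix an assignment, and condition on all the other wavelets. Consider the set of carrier parameters for which $\|g-h\|_0\le r$. If it is not empty, choose a point $(z_n',\theta_n')$ in it. Any other point gives a waveform within $2r$ of the chosen one. Equation (A3) then implies

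$$|z_n-z_n'|\le Cr,\qquad|\theta_n-\theta_n'|\le Cr/A_n.$$

Each carrier is thus confined to a volume of at most $Cr^5A_n^{-3}$. Its density on the set is at most $CA_n^{-2-\alpha}$. The conditional probability is therefore at most $\prod_{\rm loud}Cr^5A_n^{-5-\alpha}$.

For the remaining $n$ we have $1\le(\Lambda r/\hat A_n)^{5+\alpha}$. Inserting these factors and summing over assignments proves Equation (B1). The conditional bound is uniform in the other wavelets, a fact that we use in Appendix D.

**2. Lower bound.** Suppose that the density is at least $c(1+|z|)^{-2-\alpha}$ for shapes near each $\theta_n^0$. Take $M=N$ and a small fixed $\eta>0$, and require

$$|z_n-z_n^0|\le\eta,\qquad|\theta_n-\theta_n^0|\le\eta/\hat A_n.\tag{B2}$$

Then $\|g-h\|_0\le C\eta$. The probability of this event is at least $c\prod_n\hat A_n^{-(5+\alpha)}$.

By Equation (6), the glitch prior satisfies both density assumptions. Summing over $M$ proves Equation (10) with the penalty (11).

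## Appendix C: Prior mass in the signal model

**1. Generic geometry.** Each $J_{ij}$ is analytic on the sphere and not identically zero. Conditions (G1) and (G3) therefore fail only on sets of measure zero.

For (G2), note that $(\mathbf F_j-\gamma\mathbf F_i)\cdot(\mathbf F_j-\gamma\mathbf F_i)$ vanishes only at

$$\gamma=(\mathbf F_i\cdot\mathbf F_j\pm iJ_{ij})/|\mathbf F_i|^2.$$

An interferometer has $\mathbf F_i=0$ in only finitely many directions. On any ring that avoids them, these roots trace two smooth curves, which have zero area. The delay and ratio have a joint density by Equation (13), so (G2) holds almost surely.

**2. Amplitude density.** The ordering of the detectors gives $\sigma_1\le C\sigma_i$, because $\rho_i\asymp\|h_1\|_0/\sigma_i$. Hence $\rho_{{\rm net},n}\asymp\rho_{1,n}$. Choose units with $\sigma_1=1$.

A wavelet of amplitude $z$ in detector 1 has network SNR $B|z|$, where

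$$B^2=\sum_i|\gamma_i|^2\|\Psi_\theta\|_i^2\ge c.$$

Given $\Omega$ and $\theta$, the density of $z$ is comparable to $B^2(1+B|z|)^{-2-\alpha_{\mathcal S}}$. This is at most $C|z|^{-2-\alpha_{\mathcal S}}$, so Equation (B1) holds in detector 1 uniformly in $\Omega$. When all the $\Delta_i$ and $\gamma_i$ are near their true values, we have $B\asymp1$, and the lower bound of Appendix B also holds.

**3. Constraints on delays and ratios.** There is an $\eta_0>0$ such that $\|u\|\le r\le\eta_0\rho_i$ implies

$$|\Delta_i-\Delta_i^0|+|\gamma_i-\gamma_i^0|\le Cr/\rho_i.\tag{C1}$$

To see this, note that $\|g_1-h_1\|_0$ and $\|g_i-h_i\|_0$ are both at most $C(r/\rho_i)\|h_1\|_0$. For small $\eta_0$, the ratio $|\gamma_i|=\|g_i\|_0/\|g_1\|_0$ is therefore bounded. With $t=\Delta_i-\Delta_i^0$, the triangle inequality gives

$$\big\|(\gamma_ie^{-2\pi ift}-\gamma_i^0)\,h_1\big\|_0\le C(r/\rho_i)\|h_1\|_0.$$

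Since $h_1$ is analytic and nonzero, the left side vanishes only at $t=0$ and $\gamma_i=\gamma_i^0$. Its linearisation there is nondegenerate, because $h_1$ and $fh_1$ are linearly independent and $\gamma_i^0\ne0$. The quantities $t$, $\gamma_i$ and $h_1/\|h_1\|_0$ range over compact sets. The left side is consequently at least $c(|t|+|\gamma_i-\gamma_i^0|)\|h_1\|_0$, which proves Equation (C1).

**4. Upper bound.** For $r\ge1$, let $E_r$ be the set of $\Omega$ that satisfy Equation (C1) for each $i\in\{2,3\}$ with $r\le\eta_0\rho_i$. After reducing $\eta_0$ if necessary, there are three cases.

* If $r>\eta_0\rho_2$, both $\hat\rho_2$ and $\hat\rho_3$ are at most $Cr$. We use $\Pr(E_r)\le1$.
* If only detector 2 gives a constraint, then $\hat\rho_3\le Cr$. The density (13) is bounded near the true values by (G2), so $\Pr(E_r)\le C(r/\rho_2)^3$.
* If both give constraints, $\mathbf k$ is close to $\mathbf k^0$ or to its mirror image. The density (14) is bounded at both places by (G2) and (G3), so $\Pr(E_r)\le C(r/\rho_2)^3(r/\rho_3)$.

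In every case $\Pr(E_r)\le Cr^4\hat\rho_2^{\,-3}\hat\rho_3^{\,-1}$. The event $\|u\|\le r$ requires both $\Omega\in E_r$ and $\|g_1-h_1\|_1\le r$. Multiplying by the conditional bound from step 2 gives $\mu(r)\le Cr^\kappa v_{\mathcal S}$.

**5. Lower bound.** Require $|\Delta_2-\Delta_2^0|+|\gamma_2-\gamma_2^0|\le\eta/\hat\rho_2$. If $\mathcal I\ge3$, also require $|\Delta_3-\Delta_3^0|\le\eta/\hat\rho_3$, with $\mathbf k$ near $\mathbf k^0$. Since $w$ is positive near $\xi^0$, this event has probability at least $c\hat\rho_2^{\,-3}\hat\rho_3^{\,-1}$.

All the other delays and ratios are smooth functions of $\xi$. For $i\ge3$ they therefore lie within $C\eta/\hat\rho_3\le C\eta/\hat\rho_i$ of their true values. Now impose Equation (B2) in detector 1. For every $i$ we obtain

$$\|g_i-h_i\|_i\le|\gamma_i|\,\|g_1-h_1\|_i+C\eta\,\rho_i/\hat\rho_i\le C\eta,$$

where the last step uses $\sigma_1\le C\sigma_i$. A small $\eta$ gives $\|u\|\le1$, so $\mu(1)\ge cv_{\mathcal S}$. This proves Equation (10) with the penalty (15), and completes the proof of Equation (16).

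## Appendix D: The high-SNR limit

We treat $Z_{\mathcal S}$ and each $Z_i$ together. Write $\rho=\rho_{\rm net}$. Let $\lambda$ denote the $D$ parameters of the corresponding Fisher matrix, so that $D=5N+d$ or $D=5N$. Let $\mathcal T$ be the real span of the parameter derivatives at $h$. It does not depend on $\rho$.

**1. Regularity.** The derivatives are linearly independent. A variation that vanishes in detector 1 has no wavelet component, by Appendix A. If it also vanishes in the other detectors, it has no $\xi$ component, because $h_1$ and $fh_1$ are independent. Thus $\dim\mathcal T=D$, and $\Gamma/\rho^2$ is a fixed positive definite matrix. In particular $O\asymp v$.

**2. Truncation.** Fix $M$ and two large numbers $r$ and $T$. By the argument for Equation (9), the region $\|u\|>r$ contributes at most

$$Cv\,e^{X^2}\sum_{j\ge r-1}(j+1)^\kappa e^{-j^2/4}.\tag{D1}$$

In the region $\|u\|\le r$, every $n$ is loud once $\rho$ is large. This region is therefore empty if $M<N$. Otherwise it contains $N$ carriers and $M-N$ surplus wavelets.

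The bounds in Appendices B and C hold conditionally on the surplus wavelets, whose SNRs are independent of $\Omega$. Assignments in which some surplus wavelet has SNR above $T$ therefore contribute at most

$$Cv\,e^{X^2}r^\kappa\int_T^\infty p(\rho')\,d\rho'.\tag{D2}$$

For large $\rho$, a wavelet with SNR at most $T$ cannot be a carrier. What remains thus splits into $M!/(M-N)!$ disjoint regions, one for each assignment. They contribute equally.

**3. The local integral.** In one such region, the sum of the carriers lies within $r+MT$ of $h$. Equations (A3) and (C1) then give $\lambda=\lambda^0+x/\rho$ with $x$ bounded. The mirror direction is excluded by Equation (C1) and the assumption in Section V D.

Describe the surplus wavelets by shape, phase and SNR, whose priors do not depend on $\xi$. As $\rho\to\infty$, we have $u\to\tau+\tilde g$ in $C^1$, where $\tau\in\mathcal T$ is linear in $x$. The noise term converges by the first inequality in Equation (A4). The prior density of $\lambda$, divided by its value $p(\lambda^0)$, tends to one. The volume element $d\lambda$ equals $d\tau/\sqrt{\det\Gamma}$.

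By dominated convergence, the contribution of the region, divided by $p(\lambda^0)/\sqrt{\det\Gamma}$, tends to

$$\mathbb E_{\tilde g}\int_{\mathcal T}d\tau\,\exp\Big[(n|\tau+\tilde g)-\tfrac12\|\tau+\tilde g\|^2\Big],$$

restricted to $\|\tau+\tilde g\|\le r$ and to surplus SNRs of at most $T$.

Now let $T\to\infty$ and then $r\to\infty$. The bounds (D1) and (D2) vanish relative to $v$, and monotone convergence removes the restrictions. Shifting $\tau$ by $\Pi\tilde g$ and completing the square, the integral over $\mathcal T$ equals

$$(2\pi)^{D/2}\,e^{\|\Pi n\|^2/2}\exp\Big[(n|\Pi^\perp\tilde g)-\tfrac12\|\Pi^\perp\tilde g\|^2\Big].$$

In the coordinates $(\theta,\ln|z|,\arg z)$, a wavelet of SNR $\rho'$ has prior density $\rho'p(\rho')/V_\lambda$. The signal model has the further factor $w(\xi^0)$. Summing over $M$ therefore gives

$$Z=O\,R\,e^{\|\Pi n\|^2/2}\,[1+o(1)].\tag{D3}$$

**4. The noise term.** Any variation of the signal model is a variation of $N$ wavelets in each detector. Hence $\mathcal T_{\mathcal S}$ is a subspace of $\mathcal T_{\mathcal G}=\bigoplus_i\mathcal T_i$, with codimension $5N\mathcal I-(5N+d)=\nu$. It follows that

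$$\|\Pi_{\mathcal G}n\|^2-\|\Pi_{\mathcal S}n\|^2=\|(\Pi_{\mathcal G}-\Pi_{\mathcal S})n\|^2$$

is chi-squared distributed with $\nu$ degrees of freedom. Substituting Equation (D3) into Equation (7) proves Equation (17).
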